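# Optimal Content Labels with Inattentive Consumers and a Strategic Attacker

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal content filter against a strategic attacker when consumers pay information costs to examine content. Ball et al. (2024) showed that improving a filter which only blocks or forwards can make consumers worse off. We allow the filter to commit to warning labels. For an arbitrary classifier and a standard class of information costs, we give the optimal policy and its welfare in closed form. The policy is a ladder of labels that carry equal shares of legitimate content and geometrically decreasing shares of malicious content. It blocks nothing and induces no examination. Under it, every informative classifier is strictly better than no filter, and welfare approaches the first best as errors vanish, even if attacks are free. The loss depends on one statistic of the ROC curve, in which false positives count linearly and false negatives logarithmically. The same statistic determines the optimal loss, up to constant factors, for heterogeneous consumers and for attackers who craft content to evade the classifier.

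## 1 Introduction

Spam, phishing and misinformation are cheap to produce. An attacker who faces a better filter can simply send more, and a consumer who trusts a better filter checks less. Ball et al. (2024) model both responses. In their equilibrium, the attacker raises its volume until the forwarded content is just safe enough for the consumer to accept without examining it. The consumer is then exposed to the same share of malicious content whatever the filter's quality, and also loses the filter's false positives. A better filter can thus be strictly harmful.

Their filter receives a binary signal and either blocks or forwards. They leave open richer signals, warnings, heterogeneous consumers, and the choice of interventions. This raises three questions.

**(Q1)** What is the best use of a given classifier against an attacker who adapts to it?

**(Q2)** When a classifier is used optimally, how much is an improvement worth, and which errors matter?

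**(Q3)** Do the answers survive when consumers differ and the attacker also chooses what its content looks like?

We study their game with a filter that can attach labels and commit to its policy. The classifier is arbitrary. Let $T(\beta)$ be the smallest false positive rate it can achieve with false negative rate at most $\beta$. The consumer examines an item only when the odds that it is malicious lie in an interval $(r_L,r_H)$. Let $\gamma=r_H/r_L$. Our answers are as follows.

**(A1)** When attacks are free, the optimal welfare loss is exactly

$$\text{(loss with no filter)}\times\max_{k=1,2,\dots}\ \frac{T(\gamma^{-k})}{k\,(1-1/\gamma)} .$$

It is attained by a *ladder* of labels whose risk falls by a factor of $\gamma$ from one label to the next. Theorem 4.1 proves this and also allows production costs.

**(A2)** The negative value of technology is reversed. Every informative classifier strictly helps, and so does every improvement of an imperfect binary classifier (Corollary 5.1). However, once false positives are rare, halving the loss requires *squaring* the false negative rate (Corollary 5.2).

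**(A3)** Yes, up to constant factors. For heterogeneous consumers and any finite menu of evasion techniques, the optimal loss is of order $\max_k T(2^{-k})/k$, where $T$ is now the worst-case error curve. The policy that achieves this needs only one number describing the consumers (Theorem 6.1).

The practical implication is that a classifier can be used to make flooding unprofitable. Under a ladder, an attacker can exploit the trusted labels only by sending so much that consumers stop reading the less trusted ones. This requires many labels (Proposition 4.4), and it may require forwarding content that the classifier has flagged.

The closest idea in prior work is due to Perez-Richet and Skreta (2022). They show that when falsification of a test is detectable, a designer can deter it with a rich set of grades that lose value as falsification grows. Our ladder also works through devaluation. Their designer chooses the test freely, and their receiver acquires no information. Our filter is limited to a noisy classifier, the attacker controls volume, and the consumer is inattentive. Making a monopolist indifferent over a range of choices is likewise familiar from equal-revenue constructions (Bergemann, Brooks and Morris 2015; Roesler and Szentes 2017).

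More broadly, ours is an information design problem (Kamenica and Gentzkow 2011) with an endogenous prior, as in Boleslavsky and Kim (2018). Matysková and Montes (2023) and Chen, Lin and Huang (2026) study information given to a receiver who can then acquire more, with an exogenous prior. Work on strategic responses to classifiers (Hardt et al. 2016; Jagadeesan, Hashimoto and Kleinberg 2026) concerns how agents alter their inputs. To our knowledge, the optimal policy against the attacker of Ball et al. was not known for any informative, imperfect classifier.

Appendix A contains all proofs.

## 2 Our model and preliminaries

Legitimate content arrives at rate 1. A classifier gives each item a signal in an arbitrary measurable space. The signal has law $P$ on legitimate items and law $Q$ on malicious ones. The game has three steps.

1. The **filter** commits to a *policy*: a randomized map that takes an item's signal and either blocks the item or forwards it with one of finitely many labels. Let $a_j$ and $m_j$ be the probabilities that a legitimate item and a malicious item, respectively, receive label $j$.
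2. The **attacker** chooses a rate $\rho\ge0$ of malicious content.
3. The **consumer** knows the policy and $\rho$. An item with label $j$ is therefore malicious with odds $\rho m_j/a_j$. The consumer chooses how to examine each item, and then accepts or ignores it.

**Utilities.** The attacker earns 1 per accepted malicious item and pays $\tau\in[0,1)$ per item sent. Relative to ignoring an item, the consumer gains $b>0$ by accepting a legitimate one and loses $c>0$ by accepting a malicious one. These are $b+c_1$ and $c_2$ in the notation of Ball et al.

The consumer may acquire any signal about an item. If this moves the probability that the item is malicious from $q$ to a random posterior $q'$, the cost is $\mathbb E\,h(q')-h(q)$. Here $h$ is continuous and strictly convex on $[0,1]$ and differentiable on $(0,1)$, with slopes $-\infty$ and $+\infty$ at the endpoints. Such costs are called uniformly posterior separable (Caplin, Dean and Leahy 2022; Bloedel and Zhong 2025). They include the Shannon cost with price $\lambda$ (Sims 2003) used by Ball et al.

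The filter shares the consumer's utility. We measure it by the *loss* relative to the first best:

$$b\cdot(\text{legitimate content not accepted})+c\cdot(\text{malicious content accepted})+\text{information costs}.$$

The *optimal loss* $\mathcal L^*$ is the infimum, over policies, of the loss when the attacker best-responds. The attacker breaks ties in the filter's favor. Proposition 4.2 removes this convention.

**Filter quality.** A *test* $\varphi$ maps each signal to a probability of passing. Write $P\varphi$ and $Q\varphi$ for its pass rates. The classifier's *error curve* is

$$T(\beta)=\min\{1-P\varphi:\ Q\varphi\le\beta\},\qquad\beta\in[0,1].$$

This is the ROC curve in other coordinates. It is convex and nonincreasing, and $T(\beta)\le1-\beta$.

The *binary classifier* of Ball et al. flags malicious items with probability $\pi_0$ and legitimate items with probability $\pi_1<\pi_0$. For $0<\pi_1<\pi_0<1$,

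$$T(\beta)=\max\Big\{1-\beta\,\frac{1-\pi_1}{1-\pi_0},\ (1-\beta)\frac{\pi_1}{\pi_0}\Big\}.\tag{1}$$

**Remark 2.1.** As in Ball et al., the policy is a fixed rule applied to each item and does not react to $\rho$. In particular, the filter cannot threaten to shut down when it detects an attack.

## 3 Consumer Behavior

The consumer enters our analysis through two numbers. The following lemma is a standard consequence of concavification.

**Lemma 3.1.** *There are thresholds $0<r_L<b/c<r_H<\infty$ such that the consumer accepts without examination at odds at most $r_L$, and ignores without examination at odds at least $r_H$. If a label carries legitimate mass $a$ and malicious mass $x$, the malicious mass accepted is*

$$A(a,x)=\kappa\big[(a-x/r_H)_+-(a-x/r_L)_+\big],\qquad \kappa:=\frac{r_L}{1-1/\gamma},\quad\gamma:=\frac{r_H}{r_L}.$$

As a function of $x$, this is a tent. It equals $x$ up to its peak at $x=r_La$, and then falls linearly to zero at $x=r_Ha$. For the Shannon cost, the thresholds of Ball et al. give $r_L=(1-e^{-b/\lambda})/(e^{c/\lambda}-1)$ and $\gamma=e^{(b+c)/\lambda}$.

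With no filter, the attacker chooses $\rho=r_L$ and the loss is $c\,r_L$. This is our benchmark.

For a general policy, define $U(\theta)=\sum_j(a_j-\theta m_j)_+$. Summing Lemma 3.1 over labels, the attacker's profit at rate $\rho=r_L\theta$ is

$$\Pi(\theta)=\kappa\big[\,U(\theta/\gamma)-U(\theta)-\tau(1-1/\gamma)\,\theta\,\big].\tag{2}$$

Profits at rates in geometric progression therefore telescope. Both halves of our main result rest on this fact.

## 4 The Optimal Policy

In this section and the next we assume $\tau\le1-c\,r_L/b$. This range always includes $\tau=0$. Define

$$\beta_k=\tau+(1-\tau)\gamma^{-k}\quad(k\ge0),\qquad\qquad\delta^*=\max_{k\ge1}\frac{T(\beta_k)}{k}.$$

The maximum exists because $0\le T\le 1$. Since $T(\beta_k)\le1-\beta_k\le k(1-\beta_1)$, we have $\delta^*\le1-\beta_1$.

For $0<\delta\le1-\beta_1$, let $K$ be the largest integer $k\ge 0$ that maximizes $(1-k\delta)/\beta_k$. The **$\delta$-ladder** blocks nothing and has labels $0,\dots,K$ with

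$$(a_k,m_k)=(\delta,\ \beta_k-\beta_{k+1})\ \text{ for }k<K,\qquad(a_K,m_K)=(1-K\delta,\ \beta_K).$$

Apart from the last one, all labels carry the same legitimate mass, and each is $\gamma$ times safer than the one before.

**Theorem 4.1 (optimal policy).** *For every classifier and every information cost as in Section 2,*

$$\mathcal L^*=\frac{c\,\kappa}{1-\tau}\,\delta^*=c\,r_L\cdot\max_{k\ge1}\frac{T(\beta_k)}{k\,(1-\beta_1)} .$$

*More precisely:*

*(a) **Lower bound.** Under any policy and any best response of the attacker, the loss is at least this amount.*

*(b) **Attainment.** Let $\delta>0$ satisfy $\delta^*\le\delta\le1-\beta_1$. Then the classifier can implement the $\delta$-ladder, and $\rho_\delta=\kappa\delta/(1-\tau)$ is a best response to it. At this rate the consumer accepts everything without examination, and the loss is $c\,\rho_\delta$.*

*Thus the $\delta^*$-ladder is optimal if $\delta^*>0$. If $\delta^*=0$, the loss tends to zero as $\delta\downarrow0$.*

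The intuition is as follows. At rate $\rho_\delta$, label 0 has odds exactly $r_L$. If the attacker multiplies its rate by $\gamma$, label 0 reaches odds $r_H$ and is ignored, while label 1 takes its place. The same happens at every further step, so flooding gains nothing. The attacker may as well stay at the lowest rate, where no legitimate content is lost and no attention is spent.

Conversely, an attacker that randomizes over $k$ suitable rates in geometric progression earns at least $\kappa T(\beta_k)/k$ against every policy that does not block. Blocking can reduce this profit, but it costs the consumer at least as much as it saves.

**Example.** Take $b=c=1$, $\tau=0$ and the Shannon cost with $\lambda=1/\ln2$, so that $r_L=1/2$ and $\gamma=4$. Take a binary classifier with $\pi_0=0.99$ and $\pi_1=0.01$. The maximum is attained at $k=5$, and $\delta^*=185/1024$. The optimal ladder is:

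| Label | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| Legitimate share | .181 | .181 | .181 | .181 | .181 | .097 |
| Malicious share | .750 | .188 | .047 | .012 | .003 | .001 |

The loss is $0.5$ with no filter. It is $0.505$ if flagged items are blocked, and also if the raw signal is shown to the consumer. Under the ladder it is $0.120$.

The ladder leaves the attacker indifferent among many rates, but the result does not depend on how this tie is broken.

**Proposition 4.2 (ties).** *In Theorem 4.1(b), reassign each item to label 0 with probability $\eta$. For all small $\eta>0$ the attacker's best response is unique, and the loss tends to $c\rho_\delta$ as $\eta\to0$.*

Commitment is needed only to stop the filter from blocking its most suspicious items. Consider the timing of Ball et al., in which the filter and the attacker move simultaneously and the consumer observes only $\rho$.

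**Proposition 4.3 (no commitment).** *In Theorem 4.1(b), suppose that $dQ/dP\le b/(c\rho_\delta)$. Then the $\delta$-ladder and the rate $\rho_\delta$ are part of a perfect Bayesian equilibrium under this timing.*

Since $\rho_\delta\le r_L$, the condition holds for every binary classifier with $\pi_0/\pi_1\le b/(c\,r_L)$. This is the regime in which the best equilibrium of Ball et al. forwards everything and the classifier is worthless.

Finally, the ladder's many labels are necessary.

**Proposition 4.4 (number of labels).** *Suppose $\tau=0$ and $P\ll Q$, so that no signal proves an item legitimate. Then any policy with $J$ labels, with or without blocking, has loss at least $c\,r_L/J$.*

In this case an optimal policy needs at least $(1-1/\gamma)/\delta^*$ labels. The optimal ladder uses at most $\lceil1/\delta^*\rceil$.

## 5 Value of Technology

A filter with commitment is never hurt by a more informative classifier, since it can discard information. Theorem 4.1 shows when the gain is strict.

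**Corollary 5.1 (positive value).**

*(a) If $P\ne Q$, then $\mathcal L^*<c\,r_L$.*

*(b) For a binary classifier with $0<\pi_1<\pi_0<1$, the loss $\mathcal L^*$ is strictly decreasing in $\pi_0$ and strictly increasing in $\pi_1$.*

The theorem also gives the rate at which the loss vanishes.

**Corollary 5.2 (rates).** *Let $\tau=0$.*

*(a) For a binary classifier, as $\pi_1\to0$ and $\varepsilon:=1-\pi_0\to0$,*

$$\mathcal L^*=(1+o(1))\;c\cdot\max\Big\{r_L\,\pi_1,\ \frac{\kappa\ln\gamma}{\ln(1/\varepsilon)}\Big\}.$$

*(b) For unit-variance Gaussian signals with means $d$ apart, $\mathcal L^*=(1+o(1))\,2c\kappa\ln\gamma/d^2$ as $d\to\infty$.*

The two kinds of error play different roles. False positives set a floor on the legitimate mass of the riskiest label. False negatives limit the height of the ladder, and each additional rung requires a rate that is $\gamma$ times smaller. Accuracy is therefore a poor guide to a classifier's value. In part (a), a classifier with no false positives and a tiny false negative rate can be worth less than one with far more errors in total.

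## 6 Heterogeneous Consumers and Crafted Attacks

We now drop the structure behind the exact formula. We set $\tau=0$, and we average payoffs and losses over a population of consumers who all see the same labels.

**Consumers.** Each consumer has their own $b$, their own $c\in[\underline c,\bar c]$, and their own information cost. The cost may be any nonnegative function of the belief and the examination, provided that not examining is free. Consumers optimize.

We assume only that there are odds $0<\underline r<\bar r<\infty$ such that every consumer accepts without examination at odds at most $\underline r$, and ignores at odds at least $\bar r$. This holds for any finite population of consumers from Section 2. It also holds if some of them pay a fixed fee to examine an item, or cannot examine at all.

**Attacker.** The attacker has techniques with signal laws $Q_1,\dots,Q_n$. An *attack* is a rate $\rho$ together with a mixture $Q$ of these laws. Consumers know the resulting odds for each label. An attack is *half-optimal* if it earns at least half of the supremum of the attacker's payoff. Every best response is half-optimal.

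Define the worst-case error curve and its statistic by

$$\bar T(\beta)=\min\{1-P\varphi:\ Q_i\varphi\le\beta\text{ for all }i\},\qquad D=\max_{k\ge1}\frac{\bar T(2^{-k})}{k}.$$

We assume $D>0$, since otherwise the classifier is perfect.

**Theorem 6.1.**

*(a) Under any policy, every half-optimal attack causes loss at least $\tfrac12\,\underline c\,\underline r\,D$.*

*(b) There is a policy under which every half-optimal attack causes loss at most $322\,\bar c\,(\bar r^{\,2}/\underline r)\,D$. It blocks nothing, and it depends only on $P,Q_1,\dots,Q_n$ and the ratio $\bar r/\underline r$.*

The constants depend neither on the classifier nor on the number of techniques. We have not optimized them.

The new difficulty is that the attacker can influence how its content is spread over the labels. If it could spread some content evenly over the trusted labels, it could exploit all of them at once. The filter prevents this by deliberately *leaking* suspicious items into the trusted labels at geometrically decreasing rates. Whatever technique is used, the malicious mass on each label is then within a constant factor of the leak. The filter also enlarges the riskiest label, so that keeping it usable is much more profitable than flooding it.

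## 7 Conclusions and Open Questions

Against a strategic attacker, the value of a classifier depends on how it is used. Blocking can make a better classifier harmful. A ladder of labels makes it beneficial, and no policy does better. The quantity to improve is $\max_kT(\gamma^{-k})/k$, which looks at the ROC curve on a logarithmic scale of false negatives.

The ladder relies on an attacker who takes into account the effect of its volume on consumers' trust. Many independent attackers would do so only in part, and the optimal policy against them is open. The ladder also relies on consumers who know the current odds. If they learn with a lag, the attacker may profit from bursts, which calls for a dynamic model.

Our exact formula covers one type of consumer, one technique, and production costs up to $1-c\,r_L/b$. For larger production costs, blocking can be useful. For the model of Section 6 we determine the loss only up to constants. We also do not characterize the best equilibrium without commitment when the condition of Proposition 4.3 fails.

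## References

Ball, I.; Bono, J.; Grana, J.; Immorlica, N.; Lucier, B.; and Slivkins, A. 2024. Content filtering with inattentive information consumers. *AAAI*. arXiv:2205.14060.

Bergemann, D.; Brooks, B.; and Morris, S. 2015. The limits of price discrimination. *American Economic Review* 105(3).

Blackwell, D. 1953. Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24(2).

Bloedel, A. W.; and Zhong, W. 2025. The cost of optimally acquired information. arXiv:2511.05466.

Boleslavsky, R.; and Kim, K. 2018. Bayesian persuasion and moral hazard. Working paper.

Caplin, A.; Dean, M.; and Leahy, J. 2022. Rationally inattentive behavior: Characterizing and generalizing Shannon entropy. *Journal of Political Economy* 130(6).

Chen, K.; Lin, T.; and Huang, J. 2026. Does AI help or harm? Endogenous information acquisition with AI advice. arXiv:2609.35137.

Hardt, M.; Megiddo, N.; Papadimitriou, C.; and Wootters, M. 2016. Strategic classification. *ITCS*.

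Jagadeesan, M.; Hashimoto, T.; and Kleinberg, J. 2026. LLM detection as an intervention: Downstream impact under strategic user behavior. arXiv:2607.19300.

Kamenica, E.; and Gentzkow, M. 2011. Bayesian persuasion. *American Economic Review* 101(6).

Matysková, L.; and Montes, A. 2023. Bayesian persuasion with costly information acquisition. *Journal of Economic Theory* 211.

Perez-Richet, E.; and Skreta, V. 2022. Test design under falsification. *Econometrica* 90(3).

Roesler, A.-K.; and Szentes, B. 2017. Buyer-optimal learning and monopoly pricing. *American Economic Review* 107(7).

Sims, C. A. 2003. Implications of rational inattention. *Journal of Monetary Economics* 50(3).

Torgersen, E. 1991. *Comparison of Statistical Experiments*. Cambridge University Press.

## A Proofs

We use the following form of Blackwell's theorem for two states (Blackwell 1953; Torgersen 1991).

**Blackwell's theorem.** *Let $a$ and $m$ be probability vectors on a finite set. Some randomized map of the signal has law $a$ under $P$ and law $m$ under $Q$ if and only if*

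$$\sum_j(a_j-\theta m_j)_+\le\sup_\varphi\,(P\varphi-\theta Q\varphi)\quad\text{for all }\theta\ge0.$$

### From Section 3: Consumer Behavior

**Proof of Lemma 3.1.** Let $g(q)=(1-q)b-qc$. The consumer chooses a distribution of posteriors, with mean equal to the prior, to maximize the expectation of $f=\max\{g-h,\,-h\}$.

For a slope $s$, let $q_1(s)$ maximize $g(q)-h(q)-sq$ and let $q_0(s)$ maximize $-h(q)-sq$. Let $\Delta(s)$ be the first maximum minus the second. Both maximizers are unique and interior, with $h'(q_1)=-s-b-c$ and $h'(q_0)=-s$. Hence $q_1<q_0$, and $\Delta'=q_0-q_1>0$ by the envelope theorem. Comparing the two maximizers gives $g(q_0)<\Delta<g(q_1)$.

Both maximizers tend to 1 as $s\to-\infty$ and to 0 as $s\to+\infty$. So $\Delta$ increases from $-c$ to $b$ and has a unique zero $s^*$. Put $q_L=q_1(s^*)$ and $q_H=q_0(s^*)$, and let $r_L,r_H$ be their odds. Since $g(q_H)<0<g(q_L)$, we have $r_L<b/c<r_H$.

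A line of slope $s^*$ lies above $f$ and touches it only at $q_L$ and $q_H$. For a prior in $[q_L,q_H]$, the unique optimum is therefore to split it into these two posteriors, accepting at $q_L$ and ignoring at $q_H$. A prior $q\in(0,q_L)$ equals $q_1(s)$ for some $s>s^*$. Since $\Delta(s)>0$, the tangent to $g-h$ at $q$ lies above $f$ and touches it only at $q$. The consumer then accepts without examination. Priors above $q_H$ are symmetric, and the priors 0 and 1 are trivial.

Finally, suppose $r_La\le x\le r_Ha$, and let $z$ be the legitimate mass accepted. Then $r_Lz+r_H(a-z)=x$, so the malicious mass accepted is $r_Lz=\kappa(a-x/r_H)$. The formula for $A$ gives $x$ when $x\le r_La$ and gives 0 when $x\ge r_Ha$, as required. ∎

### From Section 4: The Optimal Policy

We will use the identities

$$\beta_{k+1}=\beta_k/\gamma+\tau(1-1/\gamma),\qquad\beta_k-\beta_{k+1}=(1-\beta_1)\gamma^{-k},\qquad\frac{\kappa}{1-\tau}=\frac{r_L}{1-\beta_1}.$$

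**Lemma A.1.** *Fix any $0<r_L<r_H$ and define $\Pi$ by (2). For every policy that does not block and every $k\ge1$, we have $\sup_\theta\Pi(\theta)\ge\kappa\,T(\beta_k)/k$.*

*Proof.* Let $-\theta\le0$ be a subgradient of $T$ at $\beta_k\in(0,1)$. Every test satisfies

$$1-P\varphi\ \ge\ T(Q\varphi)\ \ge\ T(\beta_k)-\theta(Q\varphi-\beta_k).$$

Apply this to the test that passes the labels with $a_j>\theta m_j$. It gives $U(\theta)\le1-T(\beta_k)-\theta\beta_k$.

Since nothing is blocked, $U(t)\ge\sum_j(a_j-tm_j)=1-t$ for all $t\ge 0$. Summing (2) now gives

$$\frac1\kappa\sum_{i=0}^{k-1}\Pi(\theta\gamma^{-i})=U(\theta\gamma^{-k})-U(\theta)-\tau\theta(1-\gamma^{-k})\ \ge\ 1-\theta\beta_k-U(\theta)\ \ge\ T(\beta_k).$$

One of the $k$ terms is at least the average. ∎

**Proof of Theorem 4.1(a).** Suppose the policy blocks legitimate mass $\alpha$, and let $v$ be the attacker's maximal profit. Forwarding the blocked items under a new label would raise the profit at any rate by at most $r_L\alpha$, because $A(\alpha,x)\le r_L\alpha$. Lemma A.1 applies to this modified policy, so $v\ge\kappa\delta^*-r_L\alpha$.

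Let $\rho$ be a best response, and let $y\le\rho$ be the malicious mass accepted. Then $v=y-\tau\rho\le(1-\tau)y$. The loss is at least

$$b\alpha+cy\ \ge\ \frac{c\kappa\delta^*}{1-\tau}+\alpha\Big(b-\frac{c\,r_L}{1-\tau}\Big).$$

The last term is nonnegative by our assumption on $\tau$. ∎

**Lemma A.2.** *Let $L_k(\theta)=1-k\delta-\theta\beta_k$. The $\delta$-ladder is well defined and has $K\ge1$. Its ratios $a_k/m_k$ are nondecreasing in $k$, and*

$$U(\theta)=\max\{0,\,L_0(\theta),\,L_1(\theta),\,L_2(\theta),\dots\}.\tag{3}$$

*Proof.* The ratio $R_k=(1-k\delta)/\beta_k$ equals 1 at $k=0$, is at least 1 at $k=1$, and is negative for $k>1/\delta$. So $K$ exists, $K\ge1$, and $a_K\ge\beta_K>0$. Both $a$ and $m$ sum to 1.

For $k<K$, the ratio $a_k/m_k=\delta\gamma^k/(1-\beta_1)$ increases with $k$. The ratio $R_{K-1}=(a_{K-1}+a_K)/(m_{K-1}+m_K)$ is a strict convex combination of $a_{K-1}/m_{K-1}$ and $a_K/m_K=R_K$. Since $R_{K-1}\le R_K$, we get $a_{K-1}/m_{K-1}\le a_K/m_K$.

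The labels with $a_j>\theta m_j$ therefore form a tail $\{k,\dots,K\}$ or the empty set. The sum of $a_j-\theta m_j$ over the tail starting at $k$ is $L_k(\theta)$. Hence $U=\max\{0,L_0,\dots,L_K\}$. For $k>K$,

$$L_k(\theta)=\beta_k(R_k-\theta)\le\frac{\beta_k}{\beta_K}L_K(\theta)\le\max\{0,L_K(\theta)\},$$

so these lines may be added to the maximum. ∎

**Proof of Theorem 4.1(b).** Since $\delta\ge\delta^*$ and $T(\beta_0)=T(1)=0$, we have $T(\beta_k)\le k\delta$ for every $k\ge0$. So some test has $P\varphi\ge1-k\delta$ and $Q\varphi\le\beta_k$. It follows that $L_k(\theta)\le\sup_\varphi(P\varphi-\theta Q\varphi)$. This supremum is also nonnegative. By (3) and Blackwell's theorem, the classifier can implement the ladder.

Next we bound the attacker's profit. For every $k\ge 0$ and $\theta\ge 0$,

$$L_k(\theta/\gamma)-\tau(1-1/\gamma)\theta=L_{k+1}(\theta)+\delta\le U(\theta)+\delta.$$

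If $U(\theta/\gamma)=L_k(\theta/\gamma)$ for some $k$, then (2) gives $\Pi(\theta)\le\kappa\delta$. Otherwise $U(\theta/\gamma)=0$ and $\Pi(\theta)\le0$. Thus no rate earns more than $\kappa\delta$.

At rate $\rho_\delta=r_L\delta/(1-\beta_1)$, label 0 has odds $r_L$. By Lemma A.2, no label has higher odds. The consumer therefore accepts everything without examination. The attacker earns $(1-\tau)\rho_\delta=\kappa\delta$, so $\rho_\delta$ is a best response. The loss is $c\rho_\delta$. ∎

**Proof of Proposition 4.2.** The reassignment adds $\eta$ to both masses of label 0, after multiplying all masses by $1-\eta$. The new ratio of label 0 is

$$\theta_\eta=\frac{\eta+(1-\eta)\delta}{\eta+(1-\eta)(1-\beta_1)}\ \ge\ \frac{\delta}{1-\beta_1}.$$

For small $\eta$, this is still the smallest ratio $a_k/m_k$. Indeed, either the smallest ratio was unique, or $K=1$ and both ratios equal 1 before and after the change. As in Lemma A.2, the new policy has

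$$U_\eta(\theta)=\max\{1-\theta,\ (1-\eta)U(\theta)\}.$$

Let $\Pi_\eta$ be the new profit. If $U_\eta(\theta/\gamma)=(1-\eta)U(\theta/\gamma)$, then $\Pi_\eta(\theta)\le(1-\eta)\Pi(\theta)<\kappa\delta$. Otherwise $U_\eta(\theta/\gamma)=1-\theta/\gamma$. Using $U_\eta\ge L_0$ and $U_\eta\ge(1-\eta)L_1$, we then get

$$\Pi_\eta(\theta)/\kappa=1-\beta_1\theta-U_\eta(\theta)\le\min\big\{(1-\beta_1)\theta,\ \ \eta+(1-\eta)\delta-\eta\beta_1\theta\big\}.$$

The first expression in the minimum is strictly increasing, the second is strictly decreasing, and they cross at $\theta_\eta$.

At $\theta_\eta$ all content is accepted without examination, so $\Pi_\eta(\theta_\eta)=\kappa(1-\beta_1)\theta_\eta\ge\kappa\delta$. Hence $\rho=r_L\theta_\eta$ is the unique best response. The loss is $c\,r_L\theta_\eta$, which tends to $c\rho_\delta$. ∎

**Proof of Proposition 4.3.** After observing any $\rho$, let the consumer best-respond to $\rho$ and the ladder. Let the consumer accept any label that the ladder does not use. By Theorem 4.1(b), $\rho_\delta$ is a best response for the attacker.

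At $\rho_\delta$ the consumer accepts every label without examination, so relabeling items does not change the filter's payoff. Blocking items with a signal-dependent probability $\psi$ changes it by $c\rho_\delta\,Q\psi-b\,P\psi$. This is at most 0 by assumption. ∎

**Proof of Proposition 4.4.** Suppose the policy blocks legitimate mass $\alpha$. If $\alpha=1$, the loss is $b>c\,r_L$. Otherwise some label has $a_j\ge(1-\alpha)/J>0$, and $m_j>0$ because $P\ll Q$. The rate $r_La_j/m_j$ earns at least $r_La_j$. The loss at a best response is therefore at least $b\alpha+c\,r_L(1-\alpha)/J\ge c\,r_L/J$. ∎

### From Section 5: Value of Technology

**Proof of Corollary 5.1.** (a) If $P\ne Q$, then $T(\beta)<1-\beta$ for some $\beta$. By convexity this holds on all of $(0,1)$. Hence $T(\beta_k)<k(1-\beta_1)$ for every $k\geq 1$, and $\delta^*<1-\beta_1$.

(b) For $\beta\in(0,1)$, both expressions in (1) strictly decrease in $\pi_0$ and strictly increase in $\pi_1$. The same holds for $\delta^*$, since the maximum over $k$ is attained. ∎

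**Proof of Corollary 5.2.** (a) The second expression in (1) contributes

$$\max_k\frac{(1-\gamma^{-k})\,\pi_1}{k\,\pi_0}=(1-1/\gamma)\frac{\pi_1}{\pi_0}$$

to $\delta^*$. The first contributes $\max_k(1-\gamma^{k_0-k})/k$, where $k_0=\log_\gamma((1-\pi_1)/\varepsilon)\to\infty$. Only $k>k_0$ gives a positive value, so this is at most $1/k_0$. Taking $k=\lceil k_0+\sqrt{k_0}\,\rceil$ shows that it is $(1-o(1))/k_0$. Multiplying by $c\kappa$ gives the claim.

(b) Let $\Phi$ be the standard normal distribution function. Then $T(\beta)=\Phi(z_\beta-d)$, where $z_\beta=\Phi^{-1}(1-\beta)$. We have $z_\beta\le\sqrt{2\ln(1/\beta)}$, and the two sides are asymptotically equal as $\beta\to0$.

Put $k_0=d^2/(2\ln\gamma)$ and fix $\eta\in(0,1)$. For $k\le(1-\eta)k_0$, the value $T(\gamma^{-k})$ is exponentially small in $d^2$. For larger $k$, we have $T(\gamma^{-k})/k\le1/((1-\eta)k_0)$. For $k=\lceil(1+\eta)k_0\rceil$, we have $T(\gamma^{-k})\to1$. Since $\eta$ is arbitrary, $\delta^*=(1+o(1))/k_0$. ∎

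### From Section 6: Heterogeneous Consumers and Crafted Attacks

**Proof of Theorem 6.1(a).** Let $k$ attain $D$, and put $\beta=2^{-k}$. The program defining $\bar T(\beta)$ is convex, has finitely many constraints, and is strictly feasible at $\varphi=0$. So there are multipliers $\mu_i\ge0$ such that every test satisfies

$$1-P\varphi+\sum_i\mu_i(Q_i\varphi-\beta)\ge\bar T(\beta).$$

Let $Q$ be the mixture with weights proportional to $\mu$, or any mixture if $\mu=0$. The error curve $T$ of the pair $(P,Q)$ then satisfies $T(\beta)\ge\bar T(\beta)$.

Let $A$ be the tent of Lemma 3.1 with thresholds $\underline r/2$ and $\underline r$, so that $\gamma=2$ and $\kappa=\underline r$. It satisfies $A(a,x)\le x$, it vanishes for $x\ge\underline r\,a$, and it is at most $\underline r\,a/2$. In particular, it is a lower bound on the malicious mass that the population accepts from a label.

Suppose the policy blocks legitimate mass $\alpha$. Treat the blocked items as one more label and apply Lemma A.1 to $A$ and $Q$. After subtracting that label's contribution, the supremum $v$ of the attacker's payoff satisfies $v\ge\underline r\,(D-\alpha/2)$.

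Every consumer weakly prefers accepting to ignoring at odds $\underline r$, so every consumer has $b\ge\underline c\,\underline r$. A half-optimal attack therefore causes loss at least

$$\underline c\,\underline r\,\alpha+\underline c\,v/2\ \ge\ \tfrac12\,\underline c\,\underline r\,D.\qquad∎$$

**Lemma A.3.** *There is a randomized function $V\in[0,1)$ of the signal that is uniform under $P$ and satisfies $Q(V\ge jD)\le2^{1-j}$ for every integer $j\ge1$ and every mixture $Q$.*

*Proof.* For each $j\ge1$ with $jD<1$, take a test $\varphi_j$ with $P\varphi_j\ge1-jD$ and $Q_i\varphi_j\le2^{-j}$ for all $i$. Run all these tests. Let $X$ be the largest index of a test that passes, and let $X=0$ if none does. For each such $j$,

$$P(X<j)\le jD,\qquad Q(X\ge j)\le\sum_{l\ge j}2^{-l}=2^{1-j}.$$

Given $X=x$, draw $V$ uniformly from $[P(X<x),\,P(X\le x))$. If this interval is empty, set $V=P(X<x)$, which is at most $xD$. Then $V\in[0,1)$ is uniform under $P$. For $jD<1$, the event $X<j$ implies $V<jD$, which gives the bound. For $jD\ge1$, the event $V\ge jD$ is empty. ∎

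**Proof of Theorem 6.1(b).** Let $M=\lceil160\,\bar r/\underline r\rceil\le161\,\bar r/\underline r$. We construct a policy that blocks nothing and under which every half-optimal attack has $\rho<2\bar rMD$. Each consumer can accept everything without examination, so the loss is then at most $\bar c\rho\le322\,\bar c\,(\bar r^{\,2}/\underline r)D$.

If $MD\ge1$, use a single label. The attacker can earn $\underline r>0$, so a half-optimal attack has $\rho<\bar r\le\bar rMD$.

Suppose now that $MD<1$. Let $K=\lceil1/D\rceil-M\ge1$ and $w_k=2^{-M-k}$. Using $V$ from Lemma A.3, assign labels as follows.

- If $(M+k-1)D\le V<(M+k)D$ for some $k\in\{1,\dots,K\}$, assign label $k$.
- If $V<MD$, assign label $k$ with probability $w_k$ for each $k\in\{1,\dots,K\}$, and assign label 0 otherwise.

By Lemma A.3, every mixture $Q$ has $Q(V<MD)\ge1-2^{1-M}$ and $Q(V\ge(M+k-1)D)\le4w_k$. Also $\sum_kw_k\le2^{-M}$ and $Mw_k\le1$. Hence, for every mixture,

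$$m_0\ge\tfrac12,\qquad\tfrac12MD\le a_0\le MD,\qquad\tfrac12w_k\le m_k\le5w_k,\qquad a_k\le2D\qquad(1\le k\le K).$$

Consider any attack. A label $k\ge1$ yields a positive payoff only if $\rho m_k<\bar r a_k$, which implies $\rho w_k<4\bar rD$. It then yields at most $\rho m_k\le5\rho w_k$. The numbers $\rho w_k$ form a geometric sequence with ratio $1/2$, so those below $4\bar rD$ sum to less than $8\bar rD$. Thus all labels $k\ge1$ together yield less than $40\,\bar rD$.

On the other hand, with any mixture, the rate $\underline r\,a_0/m_0$ earns at least

$$\underline r\,a_0\ \ge\ \tfrac12\underline r\,MD\ \ge\ 80\,\bar rD$$

from label 0 alone. A half-optimal attack earns at least $40\,\bar rD$, so it must earn a positive amount from label 0. This requires $\rho m_0<\bar r a_0$, and hence $\rho<2\bar rMD$. ∎
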